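\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Rae}{{\mathbb R}_{\mathrm{an},\exp}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\vv}{{\mathbf v}}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{dfn}{Definition}
\newtheorem{prop}{Proposition}

\begin{document}
\title[Small eigenvalues and definability]{Small eigenvalues of hyperbolic surfaces are not definable in $\Rae$.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract} We regard the Laplace eigenvalues of a closed hyperbolic surface of genus $g$ as functions of the
Fenchel--Nielsen coordinates. We ask whether they are definable in the o-minimal structure $\Rae$, as period maps are, and
as the strong form of Grimm's tameness conjecture predicts.

The answer is negative for every $g\ge 2$ and each of $\lambda_1,\ldots ,\lambda_{2g-3}$. We also show that $\lambda_1$ has
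an asymptotic expansion to all orders when a separating geodesic is pinched, and that this expansion always diverges.
\end{abstract}

\maketitle

\section{Introduction} Let $g\ge 2$, and choose once and for all a pants decomposition of the closed oriented surface of
genus $g$. A hyperbolic structure $X$ is then given by the lengths of the $3g-3$ pants curves and by the twists along them,
measured in full turns (\cite{Bus}). For $L>0$ we denote by
$$
\mathcal B_L := (0,L]^{3g-3}\times [0,1]^{3g-3}
$$
the corresponding box of Fenchel--Nielsen coordinates. The eigenvalues
$$
0=\lambda_0(X)<\lambda_1(X)\le \lambda_2(X)\le \ldots
$$
of the Laplacian are continuous functions on $\mathcal B_L$. The positive eigenvalues that can become arbitrarily small are
$\lambda_1,\ldots ,\lambda_{2g-3}$.

The word {\it definable} will always refer to $\Rae$, the real field expanded by the exponential function and by the
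restrictions of real-analytic functions to compact boxes. This structure is o-minimal (\cite{DMM1}): every definable subset
of $\R$ is a finite union of points and intervals.
\smallskip

Many transcendental functions on moduli spaces have turned out to be definable, notably all period maps (\cite{BKT}). Guided
by such results, Grimm \cite{Gr} conjectured that the masses and couplings of the effective theories arising from quantum
gravity are definable in some o-minimal structure. A stronger form of his conjecture says that $\Rae$ suffices; see
\cite{GLL} for its use in connection with towers of masses. In a compactification on a hyperbolic surface, the Kaluza--Klein
masses are governed by the eigenvalues, and the masses of winding states by the lengths of closed geodesics. The strong form
thus leads to a purely mathematical question, the only one that will concern us: {\it is $\lambda_k$ a definable function on
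$\mathcal B_L$?}

On compact subsets the answer is yes, by analytic perturbation theory, so the question is about degeneration. The order of
magnitude of the small eigenvalues was found by Schoen, Wolpert and Yau \cite{SWY}, and their leading term by Burger
\cite{Bur}. Gro{\ss}e and Rupflin \cite{GR} obtained sharp refinements for $\lambda_1$. For the limiting behaviour of the
rest of the spectrum see Wolpert \cite{Wo} and Judge \cite{Ju}, and for expansions of the metric itself see Melrose and Zhu
\cite{MZ}. All these asymptotic formulas are built from definable functions, and as far as we know the question has not been
decided for any positive eigenvalue. We shall see that the obstruction lies in the growth of the coefficients of the
complete expansion.
\smallskip

The method is as follows. Let $\gamma$ be a geodesic of small length $\ell$. As is customary (cf. \cite{Wo}, \cite{Ju}), we
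separate variables in its collar. This replaces the collar by a boundary condition on the remaining compact surface. We then
change that condition by an amount exponentially small in $1/\ell$, which does not affect asymptotic expansions. The new
condition has two properties. First, it is holomorphic in $\ell$ on a sector of opening larger than $\pi$, so that a
convergent series which solves the new eigenvalue problem formally must solve it exactly. Secondly, for $\ell >0$ its
imaginary part has a definite sign, so that there is no exact real solution. Hence real formal solutions diverge. Van den
Dries, Macintyre and Marker \cite{DMM2} showed that a divergent expansion rules out definability, and applied this to
Stirling's series. With their criterion we arrive at the first of the following two theorems.

\begin{thm} \label{t1} Let $g\ge 2$, $L>0$ and $1\le k\le 2g-3$. Then $\lambda_k\colon \mathcal B_L\rightarrow \R$ is not
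definable in $\Rae$. More precisely, there is a rational number $\lambda \in (0,1/4)$ for which the level set
$\{ X\in \mathcal B_L \mid \lambda_k(X)=\lambda \}$ is not definable.
\end{thm}

\begin{thm} \label{t2} Suppose that the pants curve $\gamma$ is separating. Let its length $\ell$ tend to $0$, all other
coordinates being fixed arbitrarily. Then there are real numbers $a_{ij}$ such that for every $J\ge 1$,
$$
\lambda_1 = \ell \sum_{i+j<J} a_{ij}\, \ell^i (\ell \log \ell )^j + O\left( \ell \, |\ell \log \ell |^J \right) ~.
$$
The power series $\sum_i a_{i0}\ell^i$ has radius of convergence $0$.
\end{thm}

\section{} The proofs occupy this section. After some generalities on asymptotic expansions, we treat the compact part of
the surface in \ref{2.2} and the collar in \ref{2.3}. They are combined into a determinant in \ref{2.4}, from which both
theorems are deduced in \ref{2.5}.

\subsection{} \label{2.1} Three results will be quoted.
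\smallskip

\noindent (A) (\cite{DMM2}, section 5.) If a definable function $f$ on $(0,\epsilon )$ has an asymptotic expansion
$f(t)\sim \sum_{j\ge 0} c_jt^j$ as $t\rightarrow 0+$, then this series has positive radius of convergence.
\smallskip

\noindent (B) (\cite{SWY}.) Let $1\le k\le 2g-3$, and let $L_k(X)$ be the least total length of a system of disjoint simple
closed geodesics cutting $X$ into $k+1$ pieces. Then $c_gL_k(X)\le \lambda_k(X)\le C_gL_k(X)$, with positive constants
depending only on $g$.
\smallskip

\noindent (C) (Watson's lemma, cf. \cite{Ba}.) Let $c>0$. A function that is holomorphic and $O(e^{-c/|\ell |})$ for small
$\ell$ in a sector of opening larger than $\pi$ vanishes identically.
\smallskip

Our sector will be
$$
\Sigma := \{ \ell \not= 0 \mid -\pi /8<\arg \ell <9\pi /8 \} ~.
$$
The next definition follows Tougeron's description of Gevrey functions (\cite{To}, see also \cite{DS}). We include a proof
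of the one property that we need.

\begin{dfn} \label{d1} Let $N\ge 1$ be an integer and $\Omega$ a polydisc. Let $F(t,q)$ be holomorphic for $q\in \Omega$ and
$t=\ell^{1/N}$ with $\ell \in \Sigma$ small, the root being positive for $\ell >0$. We call $F$ {\it admissible} if for all
large integers $R$ there are bounded holomorphic functions $F_R$ on $\{ |t|^N<1/(20R)\} \times \Omega$ such that
$$
|F_{R+1}-F_R|\le Ce^{-R} \quad \mbox{and} \quad |F-F_R|\le Ce^{-R}
$$
wherever these differences are defined, with $C$ independent of $R$.
\end{dfn}

\begin{lem} \label{l1} An admissible $F$ has an asymptotic expansion $\hat F=\sum_{j\ge 0} c_j(q)t^j$, uniformly in $q$.
Each $c_j$ is the uniform limit of the corresponding Taylor coefficients of the $F_R$. If $\hat F=0$, then $F=0$.
\end{lem}

\begin{proof} Let $R_0$ be the first index. Put $G_{R_0}:=F_{R_0}$ and $G_R:=F_R-F_{R-1}$ for $R>R_0$. Then
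$G_R=O(e^{-R})$ for $|t|<r_R:=(20R)^{-1/N}$. By Cauchy's inequality the $j$-th Taylor coefficient of $G_R$ is
$O(e^{-R}r_R^{-j})$, so the limits $c_j$ exist.

Let $T_JG_R$ be the sum of the terms of degree less than $J$. The quantity
$$
O\left( (J+1)e^{-R}(|t|/r_R)^J \right)
$$
bounds $G_R-T_JG_R$ when $|t|<r_R$, by the Schwarz lemma. It bounds $T_JG_R$ when $|t|\ge r_R$. It also bounds $F-F_{R-1}$
for the least $R$ with $|t|\ge r_R$. Taking $J=Nn$ and summing over $R$, we get
$$
\Big| F-\sum_{j<Nn} c_jt^j \Big| \le C'(n+1)(20|\ell |)^n \sum_R e^{-R}R^n \le C''(n+1)\, n!\, (20|\ell |)^n ~,
$$
with constants independent of $n$. This gives the expansion. If all $c_j$ vanish, we choose
$n=\lfloor 1/(40|\ell |)\rfloor$. The right side is then at most $C''(n+1)2^{-n}$, and (C) applies.
\end{proof}

Suppose that $F(\ell ,q)$ is admissible with $N=1$, and that $q(t)$ is a convergent power series with $q(0)\in \Omega$. Then
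for any $N$ the function $F(t^N,q(t))$ is admissible, and its expansion is $\hat F(t^N,q(t))$.

\subsection{} \label{2.2} Fix a pants curve $\gamma$, with length $\ell$ and twist $\tau$. Let $p$ be the vector of the
other $6g-8$ coordinates, and write $X=X(\ell ,\tau ,p)$. Put
$$
V_{\ell}(y) := \frac{\ell^2}{\sin^2 \ell y} ~,\qquad V_0(y):=\frac{1}{y^2} ~.
$$
The hyperbolic cylinder with core length $\ell$ is $\R /\Z \times (0,\pi /\ell )$ with the metric
$V_{\ell}(y)(dx^2+dy^2)$. Let $Z_{\ell}$ be its part $4\le y\le \pi /\ell -4$.

Fix $p_0$, with all its lengths positive. The values $\ell =0$, $p=p_0$ define a surface with two cusps and with one or two
components. Let $M$ be the compact surface obtained by removing the region $y>4$ from each cusp. We keep the cusp
coordinates $(x,y)$ near the two boundary circles.

\begin{lem} \label{l2} There are smooth metrics $h_{\ell ,p}$ on $M$, defined for real $(\ell ,p)$ near $(0,p_0)$ and
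real-analytic in these parameters for the uniform norm, with the following properties.
\smallskip

\noindent $(1)$ They are hyperbolic, and equal to $V_{\ell}(y)(dx^2+dy^2)$ near $\partial M$.
\smallskip

\noindent $(2)$ For $\ell >0$ and any $\tau$, the surface $X(\ell ,\tau ,p)$ is obtained by gluing $Z_{\ell}$ to
$(M,h_{\ell ,p})$ by isometries of the boundary circles.
\end{lem}

\begin{proof} We treat each component of $M$ separately. The holonomy representation $\rho_{\ell ,p}$ of $X$ cut along
$\gamma$ can be chosen analytic near $(0,p_0)$. Indeed, generators of a pants group can be chosen analytic in the three
boundary traces. A seam is orthogonal, for the Killing form, to the traceless parts of two boundary holonomies. Hence the
seams, and with them the gluings along the other pants curves, are also analytic at $\ell =0$.

The map
$$
z=x+iy\longmapsto (e^{\ell z}-1)/\ell
$$
is analytic at $\ell =0$ and carries the metric $V_{\ell}(y)|dz|^2$ to that of the upper half plane. It conjugates
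$z\mapsto z+1$ to a non-central element $A_{\ell}$ of trace $2\cosh (\ell /2)$. The holonomy of either boundary circle is
non-central with the same trace. By choosing cyclic vectors we can conjugate it to $A_{\ell}$ by an element that depends
analytically on $(\ell ,p)$ and extends the given one at $(0,p_0)$. This yields equivariant developing maps on an annulus
around each boundary circle.

Cover the rest of $M$ by finitely many discs staying away from $\partial M$. On one lift of each disc take the developing
map belonging to $(0,p_0)$, and extend it to the other lifts by means of $\rho_{\ell ,p}$. Now combine all these maps with a
partition of unity, using normalized convex combinations in the hyperboloid model. The result is a
$\rho_{\ell ,p}$-equivariant map, analytic in the parameters for the $C^1$ norm on compact sets. At $(0,p_0)$ it is the
original developing map, so it is an immersion for nearby parameters. Let $h_{\ell ,p}$ be the induced metric.

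Then (1) holds by construction. For $\ell >0$, attaching the cylinders $4\le y<\pi /\ell$ to $M$ gives a complete hyperbolic
surface with holonomy $\rho_{\ell ,p}$. Its convex core is $X$ cut along $\gamma$, which proves (2).
\end{proof}

\subsection{} \label{2.3} We turn to the collar. Fix $s_0\in (1/2,1]$, let $s$ vary in a small complex disc around $s_0$,
and write $\lambda =s(1-s)$. We may assume $|\lambda |\le 1$. The $n$-th Fourier coefficient, with respect to $x$, of an
eigenfunction with eigenvalue $\lambda$ satisfies
$$
f''=(\kappa^2-\lambda V_{\ell})f \leqno{(\ast )}
$$
with $\kappa =2\pi |n|$.

Consider first $n=0$. In the variable $\theta =\ell y$ the equation is $f_{\theta \theta}=-\lambda f/\sin^2\theta$. Let
$f^+$ and $f^-$ be the solutions that are even and odd about $\pi /2$, with Cauchy data $(1,0)$ and $(0,-1)$ there. By
Frobenius' method,
$$
f^{\pm}=a^{\pm}(s)\, \theta^{1-s}P_s(\theta )+b^{\pm}(s)\, \theta^sQ_s(\theta ) ~,
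$$
where $P_s$, $Q_s$ are even power series with constant term $1$. Everything here is holomorphic in $s$, since $2s_0-1$ is
not an even integer. Moreover $a^{\pm}(s_0)\not= 0$. For otherwise $f^{\pm}$ would vanish to order $s_0>1/2$ at both $0$ and
$\pi$, and an integration by parts would contradict Hardy's inequality
$\int_0^{\pi} f_{\theta}^2\ge \frac{1}{4} \int_0^{\pi} f^2/\sin^2\theta$. Hence
$$
\mu^{\pm}(\ell ,s,w):=-\frac{d}{dy} \log \Big( a^{\pm}(s)\, y^{1-s}P_s(\ell y)+w\, b^{\pm}(s)\, y^sQ_s(\ell y)\Big) \Big|_{y=4}
$$
is holomorphic near $(0,s_0,0)$, and real for real arguments. For $w=\ell^{2s-1}$ it is the value of
$-\frac{d}{dy} \log f^{\pm}$ at $y=4$.
\smallskip

From now on $\kappa$ is any real number $\ge 2\pi$. To a solution $f$ of $(\ast )$ we attach the function
$v=-f'/f-\kappa$, which satisfies
$$
v'=2\kappa v+v^2+\lambda V_{\ell} ~.\leqno{(\ast \ast )}
$$
In the variable $\zeta =e^{2i\ell y}$ we have $V_{\ell}=-4\ell^2\zeta /(1-\zeta )^2$, and $\zeta =0$ is a regular singular
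point of $(\ast )$. Thus $(\ast )$ has the solution
$$
f_{\kappa}(y):=e^{-\kappa y}\sum_{j\ge 0} d_j\zeta^j ~,\qquad d_0=1~,\quad
j\Big( j+\frac{i\kappa}{\ell} \Big) d_j=-\lambda \sum_{r=1}^j rd_{j-r} ~.
$$
For $\ell \in \Sigma$ the factors $j+i\kappa /\ell$ do not vanish, and the series converges when $\im (\ell y)>0$. We
continue it analytically to those $y$ for which $\ell y$ lies in the simply connected domain
$$
\mathcal U:=\{ \im z>0\} \cup \{ z\in \Sigma \mid |z|<1\} ~.
$$
The result is holomorphic in $(\ell ,s)$ and continuous in $\kappa$.

\begin{dfn} \label{d2} For $\ell \in \Sigma$ with $|\ell |<1/80$, let $v_{\kappa}(\ell ,s)$ be the value at $y=4$ of the
function attached to $f_{\kappa}$. For $R\ge 4$ and any complex $\ell$ with $|\ell |<1/(20R)$, let
$v_{\kappa}^R(\ell ,s)$ be the value at $y=4$ of the solution of $(\ast \ast )$ with $v(R)=0$.
\end{dfn}

The next lemma shows in particular that these values are finite, and hence holomorphic in $(\ell ,s)$.

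\begin{lem} \label{l3} Let $R\ge 4$ and $|\ell |<1/(20R)$.
\smallskip

\noindent $(1)$ A solution of $(\ast \ast )$ with $|v(R)|\le 1$ exists on $[4,R]$ and satisfies $|v|\le 1$ there. Moreover,
$$
|v(4)-v_{\kappa}^R(\ell ,s)|\le e^{-10(R-4)} ~.
$$

\noindent $(2)$ If $\ell \in \Sigma$, the function attached to $f_{\kappa}$ satisfies $|v(R)|\le 1$.
\smallskip

\noindent $(3)$ If $\ell >0$ and $\lambda \ge 0$, then so do the functions attached to the solutions of $(\ast )$ that are
even or odd about $y=\pi /(2\ell )$.
\smallskip

\noindent $(4)$ If $\ell >0$ and $s\not= 1$ is real, then $\im v_{\kappa}(\ell ,s)\not= 0$, and its sign does not depend on
$\kappa$.
\end{lem}

\begin{proof} Consider a segment in the $y$-plane on which $|V_{\ell}|\le 1$, with unit direction $\omega$ satisfying
$|\arg \omega |\le \pi /4$. At a point where $|v|=1$, the derivative of $|v|^2/2$ in the direction $\omega$ is at least
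$\sqrt{2}\kappa -2>0$. So if $|v|\le 1$ at the end of the segment, then $v$ exists and $|v|\le 1$ on all of it. Notice also
that $|V_{\ell}(y)|\le 1$ whenever $|y|\ge 4$ and $z=\ell y$ satisfies $|\sin z|\ge |z|/4$, and that the last inequality
holds for $|z|\le 1$.
\smallskip

\noindent (1) The first claim follows with $\omega =1$. If $\tilde v$ is the solution with $\tilde v(R)=0$, then
$(v-\tilde v)'=(2\kappa +v+\tilde v)(v-\tilde v)$. The coefficient has real part at least $4\pi -2>10$, which gives the
second claim.
\smallskip

\noindent (2) Take $\omega =e^{i\pi /4}$ if $\arg \ell \le \pi /2$, and $\omega =e^{-i\pi /4}$ otherwise. Then
$\pi /8\le \arg (\ell \omega )\le 7\pi /8$. On the ray $y=R+r\omega$, $r\ge 0$, the points $z=\ell y$ with $|z|\ge 1$ satisfy
$$
|\sin z|\ge \im z\ge \Big( |z|-\frac{1}{20} \Big) \sin \frac{\pi}{8} -\frac{1}{20} \ge \frac{|z|}{4} ~.
$$
So along the ray $z$ stays in $\mathcal U$, and $|V_{\ell}|\le 1$. As $r\rightarrow \infty$ we have $\zeta \rightarrow 0$,
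and therefore $v\rightarrow 0$. The initial observation now gives $|v(R)|\le 1$.
\smallskip

\noindent (3) On $[R,\pi /(2\ell )]$ we have $0\le \lambda V_{\ell}\le 1$, and the length $d$ of this interval exceeds $1$.
Put $\kappa_1:=\sqrt{\kappa^2-1}$. By Sturm comparison, the value of $-f'/f$ at $R$ lies between
$\kappa_1\tanh (\kappa_1d)$ and $\kappa \coth (\kappa d)$. Both numbers are within $1$ of $\kappa$.
\smallskip

\noindent (4) For $\ell >0$ the function $f_{\kappa}$ is holomorphic on $\im y>0$. It continues across the real axis away
from the multiples of $\pi /\ell$, and
$$
f_{\kappa}(y+\pi /\ell )=e^{-\kappa \pi /\ell}f_{\kappa}(y) ~.
$$
Suppose that $v_{\kappa}(\ell ,s)$ is real. Then $f_{\kappa}/f_{\kappa}(4)$ has real Cauchy data at $4$. It is therefore
real on $(0,\pi /\ell )$, and by the last formula also on $(\pi /\ell ,2\pi /\ell )$. By Schwarz reflection in these two
intervals, it is single-valued on a punctured neighbourhood of $\pi /\ell$. But the exponents of $(\ast )$ at that point are
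$s$ and $1-s$, which are not integers. This contradiction proves that $\im v_{\kappa}\not= 0$. The sign is constant because
$v_{\kappa}$ is continuous in $\kappa \in [2\pi ,\infty )$.
\end{proof}

\subsection{} \label{2.4} We now express the eigenvalue problem by a single function, and prove the statement on which both
theorems rest.

Write $q=(p,s,w)$ and $q_0=(p_0,s_0,0)$. Let $H$ be the Sobolev space $H^1(M)$ for the metric $h_{0,p_0}$. For $u\in H$ let
$u_n^1$, $u_n^2$ be the Fourier coefficients of its traces on the two boundary circles, and put
$u^{\pm}:=(u_0^1\pm u_0^2)/\sqrt{2}$. Given a bounded sequence $\vv =(\vv_n)_{n\ge 1}$, consider the form
\begin{align*}
B(u,\varphi ):={}& \int_M \big( \langle du,d\bar{\varphi} \rangle -\lambda u\bar{\varphi} \big) \, dA
+\sum_{\pm} \mu^{\pm}(\ell ,s,w)\, u^{\pm}\overline{\varphi^{\pm}} \\
&+\sum_{i=1,2} ~\sum_{n\not= 0} \big( 2\pi |n|+\vv_{|n|} \big) u_n^i\overline{\varphi_n^i} ~,
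\end{align*}
where the integral refers to $h_{\ell ,p}$. By the trace theorem $B$ is bounded, and we view it as an operator on $H$. By
Lemma \ref{l2} it extends holomorphically to complex $(\ell ,q)$ near $(0,q_0)$, and it is affine in $\vv$.

We shall insert the sequences
$$
\vv (\ell ,s):=\big( v_{2\pi n}(\ell ,s)\big)_n \quad \mbox{and} \quad \vv^R(\ell ,s):=\big( v^R_{2\pi n}(\ell ,s)\big)_n ~.
$$
Their entries are holomorphic and bounded by $1$, so they are holomorphic for the supremum norm. By Lemma \ref{l3}, (1) and
(2),
$$
\| \vv -\vv^R\| \le e^{-10(R-4)} \quad \mbox{and} \quad \| \vv^{R'}-\vv^R\| \le e^{-10(R-4)} \quad (R'\ge R)
\leqno{(\dag )}
$$
wherever the left sides are defined. In particular $\vv^R(0,s_0)$ tends to a real sequence $\vv^{\infty}$. Applying
$(\dag )$ with one fixed large $R$, we also see that $\vv (\ell ,s)$ and $\vv^{R'}(\ell ,s)$ are as close to
$\vv^{\infty}$ as we like, once $|\ell |$ and $|s-s_0|$ are small and $R'$ is large.

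Let $B_0$ be the operator belonging to $(0,q_0,\vv^{\infty})$. It is self-adjoint, and it is the sum of a coercive and a
compact operator. Hence its kernel $K$ is finite-dimensional, and it is invertible on $K^{\perp}$. Write any operator $B$
near $B_0$ in blocks with respect to $H=K\oplus K^{\perp}$, and put
$$
\delta (B):=\det \big( B_{11}-B_{12}B_{22}^{-1}B_{21} \big) ~,
$$
with $\delta =1$ if $K=0$. On a neighbourhood of $B_0$ this function is holomorphic and Lipschitz. It vanishes precisely
when $B$ has a non-zero kernel.

\begin{dfn} \label{d3} For $q$ in a small polydisc around $q_0$, let $D(\ell ,q)$ and $D_R(\ell ,q)$ be the values of
$\delta (B)$ at $(\ell ,q,\vv (\ell ,s))$ and at $(\ell ,q,\vv^R(\ell ,s))$, respectively.
\end{dfn}

By $(\dag )$, the function $D$ is admissible with $N=1$, with the $D_R$ as approximants. Let $\hat D(\ell ,q)$ be its
expansion.

\begin{prop} \label{p1} Let $\ell >0$ be small and let $q=(p,s,w)$ be real and close to $q_0$.
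\smallskip

\noindent $(1)$ If $w=\ell^{2s-1}$, and $s(1-s)$ is an eigenvalue of $X(\ell ,\tau ,p)$ for some $\tau$, then
$|D(\ell ,q)|\le Ce^{-1/(2\ell )}$, with $C$ independent of $\ell$, $\tau$ and $q$.
\smallskip

\noindent $(2)$ If $s\not= 1$, then $D(\ell ,q)\not= 0$.
\end{prop}

\begin{proof} (1) Let $u$ be an eigenfunction. It is real-analytic, so its restriction to $M$ is not zero. On $Z_{\ell}$
each Fourier coefficient of $u$ is a combination of the even and the odd solution of $(\ast )$. Neither of these vanishes at
$y=4$, by \ref{2.3}. Green's formula therefore puts $u|_M$ in the kernel of a form $B'$ of the following shape. Its integral
and its terms with $n=0$ are those of $B$. For each $n\not= 0$ it has a Hermitian form in the two boundary values of the
$n$-th coefficient on $Z_{\ell}$. The eigenvalues of this Hermitian form are $2\pi |n|+v(4)$, where $v$ is attached to the
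even, respectively the odd, solution. The gluing isometries only multiply the boundary values by numbers of modulus $1$.

Take the largest integer $R$ with $\ell <1/(20R)$. By Lemma \ref{l3}, (1)--(3), both values $v(4)$ are within
$2e^{-10(R-4)}$ of $v_{2\pi |n|}(\ell ,s)$. Thus $\| B'-B\| =O(e^{-1/(2\ell )})$. Since $\delta (B')=0$, the claim follows.
\smallskip

\noindent (2) Let $u$ be in the kernel of $B$. Then
$$
0=\im B(u,u)=\sum_{i=1,2} ~\sum_{n\not= 0} \im v_{2\pi |n|}(\ell ,s)\, |u_n^i|^2 ~,
$$
so Lemma \ref{l3} (4) gives $u_n^i=0$ for all $n\not= 0$. Now $u$ is an eigenfunction in the interior of $M$. Near each
boundary circle its $n$-th Fourier coefficient, $n\not= 0$, satisfies $(\ast )$ with $f(4)=0$ and with the boundary
condition $f'(4)=-(2\pi |n|+v_{2\pi |n|})f(4)$. It therefore vanishes, and $u$ does not depend on $x$ near $\partial M$.

Lift $u$ to the universal cover of a component of $M$. Consider those elements of $\mathfrak{sl}_2(\R )$ whose Killing
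fields, pulled back by the developing map, annihilate the lift. They form a subspace invariant under the holonomy group. It
is not zero, by what we have just shown and by analyticity. The holonomy group contains a pants group and so is Zariski
dense. Hence the subspace is all of $\mathfrak{sl}_2(\R )$, and $u$ is locally constant. As $\lambda \not= 0$, we get $u=0$.
\end{proof}

\begin{thm} \label{t3} Let $N\ge 1$, and let $q(t)=(p(t),s(t),w(t))$ be a convergent power series with real coefficients.
Suppose that $q(0)=q_0$ and that $s(t)$ is not identically $1$. Then the formal power series $\hat D(t^N,q(t))$ is not zero.
\end{thm}

\begin{proof} This series is the expansion of the admissible function $D(t^N,q(t))$. If it were zero, the function would
vanish identically by Lemma \ref{l1}. For small $t>0$ this contradicts Proposition \ref{p1} (2).
\end{proof}

\subsection{} \label{2.5} {\it Proof of Theorem \ref{t1}:} Every pants decomposition contains a non-separating curve; let
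$\gamma$ be one. Let $p(m)$ be the point where all the other lengths equal $m$ and all the other twists are $0$, and put
$X(\ell ,m):=X(\ell ,0,p(m))$.

Choose $m_2\le \min \{ 1,L\}$ with $0<c_gm_2<1/4$. For $\ell \le m_2$, the collar lemma shows that every simple closed
geodesic of $X(\ell ,m_2)$ other than $\gamma$ has length at least $m_2$. Since $\gamma$ does not separate, (B) gives
$\lambda_k(X(\ell ,m_2))\ge c_gm_2$. Choose a rational $s_0\in (1/2,1)$ with $\lambda :=s_0(1-s_0)<c_gm_2$. By (B) again,
there is $m_1\in (0,m_2)$ with $\lambda_k(X(\ell ,m_1))<\lambda$ for all $\ell \le m_1$. For these $\ell$ we can define
$$
m(\ell ):=\min \{ m\in [m_1,m_2] \mid \lambda_k(X(\ell ,m))=\lambda \} ~.
$$
Assume that the level set is definable. Then so is the function $m(\ell )$, and by o-minimality it has a limit
$m_0\in [m_1,m_2]$ as $\ell \rightarrow 0$. We use the constructions above with this $s_0$ and with $p_0=p(m_0)$.

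Write $2s_0-1=b/N$ with positive integers $b$, $N$, put $\ell =t^N$, and consider
$$
E(t,\xi ):=\hat D\big( t^N,p(m_0+\xi ),s_0,t^b\big) ~.
$$
This is a formal power series in $t$ whose coefficients are holomorphic in $\xi$ on a common disc. By Theorem \ref{t3},
$E(t,0)\not= 0$. So $E=t^eE_1$, where $E_1(0,\xi )$ vanishes to some finite order $d$ at $\xi =0$.

Put $\xi (t):=m(t^N)-m_0$. By Proposition \ref{p1} (1) and Lemma \ref{l1}, for every $J$ the part of $E_1$ of degree less
than $J$ in $t$ is $O(t^J)$ at $\xi =\xi (t)$. The case $J=1$ shows that $d\ge 1$ and $\xi (t)^d=O(t)$. Replace $N$ and $b$
by their multiples by $d!$. Then $\xi (t)=O(t)$, and the formal preparation theorem together with Puiseux's theorem gives
$$
E_1(t,\xi )=U(t,\xi )\prod_{i=1}^d \big( \xi -\phi_i(t)\big) ~,\qquad \phi_i\in t\, \C [[t]] ~,
$$
with a unit $U$ of $\C [[t,\xi ]]$. Let $\phi_i^{(J)}$ be the part of $\phi_i$ of degree less than $J$. Truncating this
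identity in total degree $J$, we find
$$
\prod_{i=1}^d \big( \xi (t)-\phi_i^{(J)}(t)\big) =O(t^J) ~.
$$
So there is a constant $C_J$ such that for each small $t>0$, one of the factors has modulus at most $C_Jt^{J/d}$. For a
given $i$ the set of $t$ where this happens is definable. Hence one index $i$ serves for all small $t$. Some index does so
for infinitely many $J$, and for that index $\phi_i$ is the asymptotic expansion of $\xi (t)$.

The coefficients of $\phi_i$ are then real, and $\phi_i$ converges by (A). But $E(t,\phi_i(t))=0$, which contradicts Theorem
\ref{t3}. \qed
\medskip

\noindent {\it Proof of Theorem \ref{t2}:} Now $M$ has two components $M_1$, $M_2$. We take $s_0=1$, keep $p=p_0$ fixed, and
use $\sigma :=1-s$ as a variable. For $\sigma =0$ we have $\lambda =0$, $f^+=1$ and $f^-=\pi /2-\theta$. Hence
$$
\vv^R=0~,\qquad \mu^+=0~,\qquad \mu^-=\frac{w}{\pi /2-4w} ~.
$$
In particular, $K$ is the two-dimensional space of locally constant functions.

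For $\sigma =0$ the constant function lies in the kernel of $B$, so $D_R$ is divisible by $\sigma$. For $\sigma =w=0$ the
blocks $B_{11}$, $B_{12}$, $B_{21}$ vanish for every $\ell$, so $D_R$ vanishes to second order in $(\sigma ,w)$. For
$\ell =w=0$ we have $\mu^{\pm}=-\sigma /4$. On the characteristic functions of $M_1$, $M_2$ the form $B$ is then diagonal,
with entries
$$
-\sigma (1-\sigma )\, \mathrm{area}(M_i)-\sigma /4 ~,
$$
while $B_{12}B_{22}^{-1}B_{21}=O(\sigma^2)$. So the coefficient of $\sigma^2$ in $D_R$ at $\ell =w=0$ is non-zero and
independent of $R$. By Lemma \ref{l1} these three properties pass to $\hat D$. The formal preparation theorem, applied to
$\hat D/\sigma$, now gives
$$
\hat D=U(\ell ,\sigma ,w)\, \sigma \, \big( \sigma -w\, G(\ell ,w)\big) ~,\leqno{(\ddag )}
$$
with $G\in \C [[\ell ,w]]$ and a unit $U$ of $\C [[\ell ,\sigma ,w]]$.

Let $\sigma$ be the small root of $\sigma (1-\sigma )=\lambda_1$. By (B), the ratio $\xi :=\sigma /\ell$ stays between two
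positive constants. Put $\eta :=\ell \log \ell$. Then
$$
w=\ell^{2s-1}=\ell \, e^{-2\xi \eta}=O(\ell ) ~.
$$
We truncate $(\ddag )$ in total degree $J+2$, apply Proposition \ref{p1} (1), and divide by $\sigma \ell$. This yields
$$
\xi =e^{-2\xi \eta}\, G^{(J)}\big( \ell ,\ell e^{-2\xi \eta}\big) +O(\ell^J) ~,
$$
where $G^{(J)}$ is the part of $G$ of total degree less than $J$.

The formal equation $\xi =e^{-2\xi \eta}G(\ell ,\ell e^{-2\xi \eta})$ has a unique solution $\Xi \in \C [[\ell ,\eta ]]$,
found by iteration, and $\Xi (\ell ,0)=G(\ell ,\ell )$. Its part $\Xi^{(J)}$ of total degree less than $J$ satisfies the
last display up to $O(|\eta |^J)$. For bounded $\xi$, the main term on the right of that display has Lipschitz constant
$O(|\eta |)$ in $\xi$. Hence $\xi =\Xi^{(J)}(\ell ,\eta )+O(|\eta |^J)$. The functions $\ell^i\eta^j$ have pairwise distinct
orders of magnitude, so the coefficients of $\Xi$ are real. Also $\Xi (0,0)=\lim \xi >0$. This proves the expansion of
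$\lambda_1$, with
$$
\sum_{i,j} a_{ij}\ell^i\eta^j=\Xi \, (1-\ell \, \Xi ) ~.
$$

Suppose finally that $\sum_i a_{i0}\ell^i$ converges. The series $\sigma (\ell ):=\ell \, G(\ell ,\ell )$ satisfies
$\sigma (1-\sigma )=\sum_i a_{i0}\ell^{i+1}$, so it converges too. It is real and not zero. By $(\ddag )$, the substitution
$s=1-\sigma (\ell )$, $w=\ell$ annihilates $\hat D$. This contradicts Theorem \ref{t3}. \qed
\medskip

\noindent {\bf Remarks:} The proof of Theorem \ref{t1} follows a level set of $\lambda_k$ to the boundary at a rational
value of $s$, where $\ell^{2s-1}$ is a rational power of $\ell$. This is why we need $k\le 2g-3$, and we have proved nothing
about the higher eigenvalues.

Theorem \ref{t1} says that the lengths and the small eigenvalues cannot be defined together in $\Rae$. We have not compared
the Fenchel--Nielsen coordinates with the algebraic coordinates on moduli space. Nor does the theorem decide whether the
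eigenvalues are definable in some larger o-minimal structure, which is what the weak form of the tameness conjecture would
ask. That question remains open.

\begin{thebibliography}{DMM2}

\bibitem[Ba]{Ba} W. Balser: {\it Formal power series and linear systems of meromorphic ordinary differential equations}.
Springer, 2000.

\bibitem[BKT]{BKT} B. Bakker, B. Klingler, J. Tsimerman: {\it Tame topology of arithmetic quotients and algebraicity of
Hodge loci}. J. Amer. Math. Soc. {\bf 33} (2020), 917--939.

\bibitem[Bur]{Bur} M. Burger: {\it Small eigenvalues of Riemann surfaces and graphs}. Math. Z. {\bf 205} (1990), 395--420.

\bibitem[Bus]{Bus} P. Buser: {\it Geometry and spectra of compact Riemann surfaces}. Birkh\"auser, 1992.

\bibitem[DMM1]{DMM1} L. van den Dries, A. Macintyre, D. Marker: {\it The elementary theory of restricted analytic fields
with exponentiation}. Ann. of Math. {\bf 140} (1994), 183--205.

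\bibitem[DMM2]{DMM2} L. van den Dries, A. Macintyre, D. Marker: {\it Logarithmic-exponential power series}. J. London Math.
Soc. {\bf 56} (1997), 417--434.

\bibitem[DS]{DS} L. van den Dries, P. Speissegger: {\it The field of reals with multisummable series and the exponential
function}. Proc. London Math. Soc. {\bf 81} (2000), 513--565.

\bibitem[Gr]{Gr} T. W. Grimm: {\it Taming the landscape of effective theories}. J. High Energy Phys. 2022, no. 11, 003.

\bibitem[GLL]{GLL} T. W. Grimm, S. Lanza, C. Li: {\it Tameness, strings, and the distance conjecture}. J. High Energy Phys.
2022, no. 9, 149.

\bibitem[GR]{GR} N. Gro{\ss}e, M. Rupflin: {\it Sharp eigenvalue estimates on degenerating surfaces}. Comm. Partial
Differential Equations {\bf 44} (2019), 573--612.

\bibitem[Ju]{Ju} C. Judge: {\it Tracking eigenvalues to the frontier of moduli space, I}. J. Funct. Anal. {\bf 184} (2001),
273--290.

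\bibitem[MZ]{MZ} R. Melrose, X. Zhu: {\it Resolution of the canonical fiber metrics for a Lefschetz fibration}. J.
Differential Geom. {\bf 108} (2018), 295--317.

\bibitem[SWY]{SWY} R. Schoen, S. Wolpert, S.-T. Yau: {\it Geometric bounds on the low eigenvalues of a compact surface}.
Proc. Sympos. Pure Math. {\bf 36} (1980), 279--285.

\bibitem[To]{To} J.-C. Tougeron: {\it Sur les ensembles semi-analytiques avec conditions Gevrey au bord}. Ann. Sci. \'Ecole
Norm. Sup. {\bf 27} (1994), 173--208.

\bibitem[Wo]{Wo} S. Wolpert: {\it Spectral limits for hyperbolic surfaces, I, II}. Invent. Math. {\bf 108} (1992), 67--89,
91--129.

\end{thebibliography}

\end{document}
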